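# Peano models and Moore's triod theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every compact subset of a closed surface has a finest monotone quotient that is a Peano compactum, while some subsets of $\mathbb R^3$ do not. We determine exactly which ambient spaces have this property, among all compact connected ANRs and all Peano continua without local cut points. They are the spaces with no uncountable family of disjoint triods, or equivalently those containing no copy of the join of two Cantor sets. In every other space of these classes, every compactum is a monotone image of a closed subset. In particular the theory already fails in a two-dimensional polyhedron, the three-page book. Where the theory holds, finite-to-one open maps send atoms onto atoms.

## 1. Introduction

A *compactum* is a compact metrizable space, and a *curve* is a one-dimensional continuum. A *Peano compactum* is a compactum whose components are locally connected and which, for each $\varepsilon>0$, has only finitely many components of diameter greater than $\varepsilon$.

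A continuous surjection is *monotone* if its fibres are connected. A monotone map of a compactum $K$ onto a Peano compactum is a *Peano map*, and its fibres form a *Peano decomposition*. A Peano decomposition that refines all others is the *core decomposition*. Its elements are the *atoms* of $K$, and its quotient is the *Peano model* of $K$.

**Previous results.** Motivated by Kiwi's models of polynomial Julia sets [8], Blokh, Curry and Oversteegen [2, 3] constructed these models for unshielded plane compacta. Loridant, Luo and Yang [10] proved that every plane compactum has a core decomposition, and found a continuum in $\mathbb R^3$ that has none. Luo, Thuswaldner, Yao and Zhang [11] proved existence on all closed surfaces. To my knowledge this is the most general previous existence theorem.

Branched coverings of the sphere map atoms onto atoms [12]. For branched coverings of other closed surfaces, it is proved in [11] that atoms are mapped *into* atoms.

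**New results.** A *domain* is a nonempty connected open set. A point $x$ is a *local cut point* if $W\setminus\{x\}$ is disconnected for some domain $W$. A point is *nonplanar* if none of its neighbourhoods embeds in $\mathbb R^2$. A *triod* is a copy of the cone over three points.

Let $\mathbf C=\{0,1\}^{\mathbb N}$. The *Cantor join* $\mathbf J=\mathbf C*\mathbf C$ consists of two copies of $\mathbf C$ and a segment $[c,c']$ from each point of the first to each point of the second. It is topologized as a quotient of $\mathbf C\times\mathbf C\times[0,1]$.

Distinct points $x,y\in K$ form a *Schönflies pair* if, for all open neighbourhoods $U\ni x$ and $V\ni y$ in $K$ with disjoint closures, infinitely many components of $K\setminus(U\cup V)$ meet both $\overline U$ and $\overline V$. This is the relation $\widetilde{R_K}$ of [11]. Let $\sim_K$ be the smallest closed equivalence relation containing all Schönflies pairs.

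**Theorem A.** *Let $X$ be a Peano continuum that has no local cut points or satisfies $\dim\check H^1(X;\mathbb Q)<\infty$. The second case includes every compact connected ANR. The following are equivalent.*

1. *Every compactum in $X$ has a core decomposition.*
2. *Every curve in $X$ has a core decomposition.*
3. *Every family of pairwise disjoint triods in $X$ is countable.*
4. *$X$ contains no copy of $\mathbf J$.*
5. *Some compactum is not a monotone image of any closed subset of $X$.*

*If $X$ has no local cut points, these conditions hold if and only if $X$ has at most countably many nonplanar points.*

*When the conditions hold, the atoms of each compactum $K\subset X$ are the classes of $\sim_K$.*

*When they fail, every compactum $Y$ is the image of a one-dimensional compactum $K\subset X$ under a monotone map, in such a way that the Peano decompositions of $K$ are exactly the pullbacks of those of $Y$.*

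For the plane, (3) is Moore's triod theorem [13]. So, in these classes of spaces, the theory of Peano models works exactly where Moore's theorem holds.

The *three-page book* is the product of a triod and an interval.

**Corollary.** *Every compactum in a finite connected simplicial complex $X$ has a core decomposition if and only if $\dim X\le2$ and each edge lies in at most two triangles. The three-page book contains a curve without a core decomposition. Every Peano continuum, including the Hilbert cube, is the Peano model of a curve in the three-page book.*

*Proof.* If $X$ satisfies the stated condition, it is locally planar away from its vertices, so Moore's theorem gives (3). Otherwise $X$ contains a three-page book, where (3) fails. Apply Theorem A. ∎

The last assertion strengthens Hurewicz's theorem [7] that every compactum is a monotone image of a compact subset of $\mathbb R^3$.

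**Theorem B.** *Let $K$ be a compactum whose core decomposition exists and is given by $\sim_K$. Let $f:L\to K$ be an open, finite-to-one continuous surjection from any compactum $L$. Then $L$ has a core decomposition. Its atoms are the components of the preimages of the atoms of $K$, and $f$ maps each atom onto an atom.*

In particular, "into" can be replaced by "onto" in [11, Theorem 2.5(1)]. Section 8 answers the questions of [11, Remark 1.3].

**Method.** The main step is to embed $\mathbf J$ in any Peano continuum without local cut points that has uncountably many nonplanar points. Such a space may be a surface outside a Cantor set, so it need not contain a Menger curve; compare [9]. We use Seymour's two-paths theorem to make two strands cross, and then bootstrap to arbitrary permutations.

The existence proof adapts the trapping idea of [10, 11], with an excluded $K_{3,t}$ minor in place of plane separation. It does not use the earlier existence theorems.

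## 2. Peano compacta and the Cantor join

We use the following standard facts; see [14, Chapters V and XIII].

- **(F1)** Let $U,V$ be open sets with disjoint closures. If a continuum $Q$ meets $\overline U$ and $\overline V$, then so does some component of $Q\setminus(U\cup V)$.
- **(F2)** If $F$ is closed and a continuum $Q$ is not contained in $F$, then each component of $Q\cap F$ meets $\partial F$.
- **(F3)** Monotone maps of compacta pull connected sets back to connected sets. The components of the classes of a closed equivalence relation on a compactum again define a closed equivalence relation.

By (F1), it suffices to check the definition of a Schönflies pair on arbitrarily small neighbourhoods.

A *bad sequence* in a compactum is a sequence of distinct components of a closed set $F$ that converges, in the Hausdorff metric, to a nondegenerate continuum meeting $\operatorname{int}F$.

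**Lemma 2.1.** *A compactum $Y$ is a Peano compactum if and only if it has no bad sequence.*

*Proof.* Suppose a Peano compactum has a bad sequence. Infinitely many terms lie in one component $M$. Let $u\in\operatorname{int}F$ belong to the limit. A connected neighbourhood of $u$ in $M$ that lies in $F$ meets infinitely many terms, which is impossible.

Conversely, suppose there is no bad sequence. Taking $F=Y$ gives the condition on diameters. If a component $M$ is not locally connected, there are $u\in M$ and a closed neighbourhood $F$ of $u$ in $Y$ such that infinitely many components of $M\cap F$ accumulate at $u$. They are components of $F$ and meet $\partial F$ by (F2). A subsequence is bad. ∎

**Lemma 2.2.** *Let $O,O'$ be open sets with disjoint closures in a Peano compactum $Y$. Only finitely many components of $Y\setminus(O\cup O')$ meet both closures. Consequently, every Peano map on a compactum $K$ is constant on the classes of $\sim_K$.*

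*Proof.* A limit of such components is a continuum meeting both closures, so it has a point outside both. Lemma 2.1 gives the first assertion.

If a Peano map separates $x$ from $y$, choose $O,O'$ around their images and pull them back. By (F3), $(x,y)$ is not a Schönflies pair. ∎

**Lemma 2.3.** *If $K$ has a core decomposition and $q:K\to Y$ is monotone, then $Y$ has a core decomposition.*

*Proof.* Intersect the equivalence relations of all Peano decompositions of $Y$. Let $\rho:Y\to Y'$ collapse the components of the resulting classes.

For each Peano map $p$ on $Y$, the map $pq$ is constant on the atoms of $K$. Since atoms are connected, $\rho q$ is also constant on them. Thus $Y'$ is a monotone image of the Peano model of $K$.

A monotone image of a Peano compactum is a Peano compactum, because components map onto components and the map is uniformly continuous. Hence $\rho$ gives the core decomposition of $Y$. ∎

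**Example 2.4** (a variant of [10, Example 7.1]). In $\mathbb R^3$ let $S=[0,1]^2\times\{0\}$. For $n\ge0$ let $\Gamma_n$ be the square grid of mesh $2^{-n}$ in $[0,1]^2$, placed at height $z=2^{-n}$. A *post* is a vertical segment from a vertex of $\Gamma_n$ down to $\Gamma_{n+1}$.

Let $Y_0$ be the union of $S$, all the grids, and the posts in the planes $x=0$ and $y=0$. This continuum is not locally connected at the centre of $S$.

Collapsing each segment $x=\mathrm{const}$ of $S$ gives a locally connected quotient, because the sets $Y_0\cap\{|x-x_0|<\eta,\ z<\eta\}$ are connected. The same holds for the segments $y=\mathrm{const}$. The only common refinement of these two decompositions is the trivial one. So $Y_0$ has no core decomposition.

**Proposition 2.5.** *For every compactum $Y$ there are a closed set $K\subset\mathbf J$ and a monotone map $q:K\to Y$ such that the Peano decompositions of $K$ are exactly the pullbacks of those of $Y$.*

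*Proof.* Choose a continuous surjection $\varphi:\mathbf C\to Y$. After composing with a projection $\mathbf C\cong\mathbf C\times\mathbf C\to\mathbf C$, we may assume that its fibres have no isolated points.

Let $K$ be the union of the segments $[c,c']$ with $\varphi(c)=\varphi(c')$, and put $q=\varphi(c)$ on $[c,c']$. Then $K$ is closed and $q$ is continuous. Each fibre $\varphi^{-1}(y)*\varphi^{-1}(y)$ is connected.

Away from the two copies of $\mathbf C$, the space $K$ is the product of $(0,1)$ and a totally disconnected compactum without isolated points. Taking product neighbourhoods shows that any two interior points of a segment form a Schönflies pair. By Lemma 2.2, every Peano map on $K$ collapses every segment, and hence every fibre of $q$. It therefore factors through a Peano map on $Y$. Conversely, every Peano map on $Y$ composes with $q$ to give one on $K$. ∎

## 3. Routing in spaces without local cut points

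We need the theory of cyclic elements [17, Chapters III and IV]. A Peano continuum $M$ has at most countably many true (nondegenerate) cyclic elements. Each true cyclic element $E$ has these properties:

- $E$ is a Peano continuum without cut points.
- $E$ contains every arc whose endpoints lie in $E$.
- $E$ contains at most countably many cut points of $M$.
- Each component of $M\setminus E$ has exactly one boundary point, and sending the component to that point defines a retraction $M\to E$.

A set with at least two points, no two of which are separated in $M$ by a single point, lies in one true cyclic element. Also, only countably many points of $M$ have three or more complementary components.

**Throughout Sections 3–5, $E$ is a nondegenerate Peano continuum without local cut points.** We write $N=N(E)$ for its closed set of nonplanar points, and $P\subset N$ for the set of condensation points of $N$. The set $P$ has no isolated points, and is nonempty if $N$ is uncountable. Domains in $E$ are arcwise connected, and a domain minus a finite set is a domain.

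Let $W$ be a domain.

- A *ray in $W$* is a set $A\setminus\{a\}\subset W$, where $A$ is an arc with an endpoint $a\notin W$. We say that the ray converges to $a$. Its subrays are its *tails*.
- A *line joining* two disjoint rays is a copy of $\mathbb R$ in $W$ made of an arc and a tail of each ray.
- A *graph in $W$* is a finite union of points, arcs and rays in $W$ that meet only at endpoints. It is *finite* if it has no rays.

**Lemma 3.1.** *Let $\Gamma$ be a graph in $W$, let $U\subset W$ be a domain, and let $u,v\in U$. By adding $u$, $v$ and finitely many arcs in $U$, one can enlarge $\Gamma$ to a graph containing a path from $u$ to $v$ in $U$.*

*Proof.* Add $u,v$ to $\Gamma$ and take an arc $\alpha\subset U$ between them. The components of $\Gamma\cap U$ are arcwise connected and open in $\Gamma$. So $\alpha$ meets only finitely many of them, each in a compact set.

Start at the last point of $\alpha$ in the component of $u$, and add the subarc up to the next point of $\Gamma$. Repeat with the component just reached, until the component of $v$ is reached. ∎

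**Lemma 3.2.** *Let $\Gamma$ be a graph in $W$ and let $M\subset W$ be finite. One can enlarge $\Gamma$ by finitely many points and arcs so that any two subsets of $M$ of equal size $k$ are joined by $k$ disjoint paths. One-point paths are allowed.*

*Proof.* Fix two such subsets $A,B$. For each $(k-1)$-tuple $F$ of points of $E$, some domain $U_F$ meets both $A$ and $B$ and has closure in $W\setminus F$. The same domain works for all nearby tuples. By compactness of $E^{k-1}$, finitely many domains suffice.

Use Lemma 3.1 to add a path from $A$ to $B$ in each of them. In the resulting graph no $k-1$ points separate $A$ from $B$, so Menger's theorem applies. Repeat for all pairs $A,B$. ∎

After such an enlargement we often *truncate* each ray at a *terminal* point lying beyond all marked points and all added arcs. This gives a finite graph. Disjoint paths joining its terminals in pairs extend to disjoint lines.

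**Lemma 3.3.**

(a) *Suppose $2k$ disjoint rays in $W$ are divided into two families of size $k$. There are $k$ disjoint lines, each joining a ray of the first family to a ray of the second.*

(b) *For each $x\in W$ and each $k$, there are $k$ disjoint rays in $W\setminus\{x\}$ converging to $x$.*

*Proof.* (a) Mark $k$ points on each ray, apply Lemma 3.2, and truncate. A set of fewer than $k$ vertices misses a truncated ray of each family. It also misses one of the $k$ disjoint paths between the marked points of those two rays. So it does not separate the two sets of terminals. Apply Menger's theorem.

(b) This follows from the classical theorem on independent arcs [18]: two points of a Peano continuum that cannot be separated by fewer than $k$ points are joined by $k$ arcs with disjoint interiors. ∎

**Lemma 3.4.** *Every domain $W$ meeting $N$ contains a subdivision of $K_{3,3}$.*

*Proof.* Choose a Peano continuum $M\subset W$ containing a domain $V$ that meets $N$. No point separates two points of $V$, so $V$ lies in a true cyclic element of $M$. This element does not embed in the sphere. By Claytor's theorem [5, 16], a Peano continuum without cut points that does not embed in the sphere contains $K_{3,3}$ or $K_5$.

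Suppose we obtain $K_5$, with vertices $v,a,b,c,d$. A small punctured domain around $v$ is arcwise connected. It therefore contains an arc joining two different edges at $v$ and otherwise missing the graph. Say it joins $p\in va$ to a point of $vb$. The enlarged graph contains a subdivision of $K_{3,3}$ with sides $\{p,c,d\}$ and $\{v,a,b\}$. ∎

We use the following consequence of Seymour's theorem [15]; see [6] for this formulation.

> **Two-paths theorem.** Let $s_1,t_1,s_2,t_2$ be distinct vertices of a finite simple graph $G$. Suppose there are no disjoint paths joining $s_1$ to $t_1$ and $s_2$ to $t_2$. Then there are pairwise disjoint, pairwise nonadjacent vertex sets $A_i$ that avoid these four vertices and have at most three neighbours each, with the following property. The graph $G'$ obtained by deleting each $A_i$ and making its neighbours pairwise adjacent is planar.

**Lemma 3.5.** *If $W$ meets $N$, then any four disjoint rays in $W$ can be joined by two disjoint lines according to any prescribed pairing.*

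*Proof.* Take a subdivision $H\subset W$ of $K_{3,3}$ and shorten the rays to miss it. Mark eight interior points on each of the nine edges of $H$, and four points on each ray. Apply Lemma 3.2, truncate, and subdivide to get a finite simple graph $G$ in which all marked points are vertices. If the required paths do not exist, let $A_i$ and $G'$ be as in the two-paths theorem.

Each $A_i$ contains at most three marked points of $H$. Indeed, some truncated ray misses the neighbours of $A_i$. It contains a terminal, so it also misses $A_i$. Four marked points in $A_i$ would be joined to this ray by four disjoint paths, each containing a neighbour of $A_i$.

Consider a component of the subgraph of $H$ induced by the deleted vertices. It lies in a single $A_i$, so it contains at most three marked points. It is therefore either a subpath of one of the nine edges, or a tree containing exactly one branch vertex. Its two or three neighbours in $H$ are pairwise adjacent in $G'$. Replace it by the corresponding edge or triangle.

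A triangle replacing a branch vertex reaches no further than the fourth marked point on each incident edge. Thus the triangles are disjoint. Contracting them exhibits $K_{3,3}$ as a minor of the planar graph $G'$, a contradiction. ∎

**Proposition 3.6.** *If $W$ meets $P$, then any $2k$ disjoint rays in $W$ can be joined by $k$ disjoint lines according to any prescribed pairing.*

*Proof.* A *connector* for a finite family of rays is a connected set that is the union of a compact subset of $W$ and a tail of each ray in the family. Connectors are closed in $W$. For $p,q\ge2$ consider the statement:

> $L(p,q)$: in any domain meeting $P$, any two families of $p$ and $q$ rays, all pairwise disjoint, have disjoint connectors that both meet $P$.

*Step 1: $L(2,2)$ holds.* Lemma 3.5 gives disjoint lines $T_1,T_2$ for the two families. By Lemma 3.2 there are three disjoint paths from points of $P\cap W$ to $T_1\cup T_2$. Stop each at its first point in $T_1\cup T_2$. Two of them, $B$ and $B'$, end on the same line, say $T_2$. They may be single points. Put $T=T_2\cup B\cup B'$.

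Choose an arc $\gamma\subset W$ from $T_1$ to a point $z\in T$, with interior disjoint from $T_1\cup T$. Choose $w\in T_2\setminus\{z\}$ strictly between the feet of $B$ and $B'$. Then $T\setminus\{w\}$ has two components, $S\ni z$ and $S'$. Each meets $P$ and contains a tail of one ray of the second family.

Let $W'$ be the component of $W\setminus(T_1\cup S'\cup\{w\})$ containing $S$. Choose $y\in P\cap W'$. The domain $W'\setminus\{y\}$ still meets $P$. After shortening, it contains four disjoint rays:

1. the tail of the original ray contained in $S$;
2. a ray in $S$ converging to $w$;
3. a ray in $\gamma$ converging to a point of $T_1$;
4. a ray converging to $y$.

By Lemma 3.5, join the first two by a line $\ell$ and the last two by a disjoint line $\ell'$. Then
$$T_1\cup\ell'\cup\{y\}\qquad\text{and}\qquad S'\cup\{w\}\cup\ell$$
are disjoint connectors, and both meet $P$.

*Step 2: $L(p,q)$ and $L(p,2)$ imply $L(p,q+1)$.* Omit a ray $R$ from the second family, and let $T_1,T_2$ be the connectors given by $L(p,q)$. Shorten $R$ to miss them.

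Each component of $W\setminus T_2$ contains a ray converging to a point of $T_2$: follow an arc in $W$ until it first meets $T_2$. Let $R'$ be such a ray in the component $W'$ containing $R$.

If $W'$ does not contain $T_1$, add to $T_2$ the rays $R,R'$ and an arc in $W'$ between them.

If $W'$ contains $T_1$, then $W'$ meets $P$. After shortening, the rays of the first family together with $R,R'$ are disjoint rays in $W'$. By $L(p,2)$, the first family and $\{R,R'\}$ have disjoint connectors $T_1',T'$ in $W'$ that meet $P$. Then $T_1'$ and $T_2\cup T'$ are as required.

*Step 3.* Steps 1 and 2 give $L(2,q)$ for all $q$. Symmetry gives $L(p,2)$ for all $p$. Step 2 then gives every $L(p,q)$.

Now induct on $k$. The case $k=1$ is Lemma 3.3(a). For $k\ge2$, apply $L(2,2k-2)$ to one pair and the remaining rays. The two connectors lie in disjoint subdomains of $W$, both meeting $P$. Apply the induction hypothesis in each subdomain. ∎

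## 4. Embedding the Cantor join

**Theorem 4.1.** *If $N(E)$ is uncountable, then $\mathbf J$ embeds in $E$.*

*Proof.* Let $G_n$ be the complete bipartite graph on two copies of $\{0,1\}^n$. Truncating words defines maps $p_n:\mathbf J\to G_n$ and $r_n:G_{n+1}\to G_n$. Call an embedding $G_n\to E$ *good* if it sends vertices into $P$. An arc between two points of $P$ gives a good embedding of $G_0$.

**Claim.** *For every good embedding $g$ of $G_n$ and every $\varepsilon>0$, there is a good embedding of $G_{n+1}$ within uniform distance $4\varepsilon$ of $gr_n$.*

Identify $G_n$ with its image and subdivide it into *segments* of diameter less than $\varepsilon$. Call their endpoints *nodes*. Choose domains $V_v$ of diameter less than $\varepsilon$ around the nodes. Arrange that their closures are disjoint and that $\overline{V_v}$ misses every segment not incident to $v$.

For each segment $e=vw$, choose a compact subarc of its interior with ends in $V_v$ and $V_w$. Enclose these subarcs in pairwise disjoint domains $O_e$ of diameter less than $\varepsilon$, with $O_e\cap\overline{V_u}=\emptyset$ for $u\ne v,w$. By Lemma 3.2, $O_e$ contains four disjoint arcs from $V_v$ to $V_w$.

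Parametrize one of these arcs by $\gamma$, and put
$$t=\inf\gamma^{-1}(V_w),\qquad s=\sup\{\tau<t:\gamma(\tau)\in V_v\}.$$
Then $s<t$, and the *middle arc* $\gamma[s,t]$ misses every $V_u$. Choose $s'<s$ and $t'>t$ with $\gamma(s')\in V_v$ and $\gamma(t')\in V_w$. Take them so close to $s,t$ that $\gamma[s',s]$ misses $\overline{V_w}$ and $\gamma[t,t']$ misses $\overline{V_v}$. Call $\gamma[s',s)$ a *stub at $v$* and $\gamma(t,t']$ a *stub at $w$*. Do this for all the arcs.

The union of $V_v$ and the stubs at $v$ is connected, misses all middle arcs, and has diameter less than $3\varepsilon$. For different nodes these unions have disjoint closures. They therefore lie in pairwise disjoint domains $D_v$ of diameter less than $3\varepsilon$ that miss all middle arcs. The stubs at $v$ are disjoint rays in $D_v$.

At each node introduced by the subdivision, use Lemma 3.3(a) to join the four stubs on one side to the four on the other. This produces four disjoint strands along each edge of $G_n$. Label them by the four edges of $G_{n+1}$ above that edge.

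At each original vertex $a$, choose two points of $P\cap D_a$ to represent the two vertices above $a$. By Lemma 3.3(b), choose $2^{n+1}$ disjoint rays converging to each point. After shortening, these rays and the $4\cdot2^n$ stubs at $a$ are disjoint rays in $D_a$ minus the two points. By Proposition 3.6 we can join them in pairs by disjoint lines, so that each strand leads to the vertex prescribed by its label.

The result is an embedded $G_{n+1}$ with vertices in $P$. Parametrize its edges so that points above the segment $e=vw$ go into $D_v\cup O_e\cup D_w$. This proves the claim.

Choose numbers $\eta_n\to0$ larger than the diameters of all fibres of $p_n$. Given a good embedding $g_n$, put $h_n=g_np_n$. By compactness there is $\delta_n\in(0,1]$ such that
$$d(a,b)\ge\eta_n\quad\Longrightarrow\quad d(h_n(a),h_n(b))\ge\delta_n.$$
Use the claim to choose $g_{n+1}$ with
$$d(h_{n+1},h_n)\le2^{-n-3}\min(\delta_0,\dots,\delta_n).$$
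The maps $h_n$ converge uniformly to a map $h$ with $d(h,h_n)\le\delta_n/4$ for all $n$. Hence $h$ is injective, and so it is an embedding. ∎

## 5. Bounded genus away from the nonplanar points

Bajguz [1] proved that locally planar Peano continua embed in surfaces. We need only the following related statement, which we prove directly.

**Proposition 5.1.** *For each compact set $M\subset E\setminus N$ there is $t$ such that no finite graph in $M$ has a $K_{3,t}$ minor.*

*Proof.* *Local orientations.* An embedding of a domain $W$ in $\mathbb R^2$ gives a cyclic order to the legs of each triod in $W$. We claim that two embeddings give either the same orders on all triods or opposite orders on all triods.

Take two triods with different centres, and shorten their legs until they are disjoint. Apply Lemma 3.3(a) in $W$ minus the centres. We obtain a theta graph that agrees with the two triods near their centres. In any plane embedding of a theta graph, the three edges have opposite cyclic orders at the two vertices. So the order on one triod determines the order on the other, independently of the embedding. Triods with the same centre can be compared with a third one. This proves the claim.

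Thus every planar domain has two opposite *orientations*, compatible with restriction to subdomains. They can be continued along arcs in $E\setminus N$.

For a finite graph $\Gamma\subset E\setminus N$, build a compact surface $S(\Gamma)$ from a disc for each vertex and a band for each edge. Choose a local orientation at each vertex and attach the bands in the resulting cyclic order. Twist a band exactly when the orientations at its ends disagree under continuation along the edge.

Subgraphs give subsurfaces, and a subgraph contained in a planar domain gives a planar subsurface. The mod 2 intersection form of $S(\Gamma)$ is a bilinear form on the cycle space $H_1(\Gamma;\mathbb F_2)$. For connected $\Gamma$, its rank is the Euler genus of the closed surface obtained by capping the boundary of $S(\Gamma)$.

*A uniform bound for the rank.* Choose $\delta>0$ such that every set of diameter less than $8\delta$ meeting $M$ lies in a planar domain. Cover $M$ by domains $U_1,\dots,U_m$ of diameter less than $\delta$, each meeting $M$. Choose $u_i\in U_i$.

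Let $\Gamma\subset M$ be a connected finite graph. Subdivide it so that each edge lies in some $U_k$. For each vertex $v$ choose $i(v)$ with $v\in U_{i(v)}$. By Lemma 3.1, enlarge $\Gamma$ to a finite graph containing the following paths:

- for each vertex $v$ of $\Gamma$, a path $\beta_v\subset U_{i(v)}$ from $v$ to $u_{i(v)}$;
- for each unordered pair $\{i,j\}$ of the form $\{i(v),i(w)\}$ with $vw$ an edge, a path $\beta_{ij}$ from $u_i$ to $u_j$ in a connected union $U_i\cup U_k\cup U_j$.

For an edge $e=vw$ of $\Gamma$, the mod 2 chain
$$z_e=e+\beta_v+\beta_w+\beta_{i(v)i(w)}$$
is a cycle. It is carried by a subgraph of diameter less than $4\delta$ meeting $M$. Two such subgraphs are either disjoint or contained in a common planar domain. Hence $z_e\cdot z_{e'}=0$ for all $e,e'$, including $e=e'$.

Consider the cycles of $\Gamma$ that contain an even number of edges of each type $\{i,j\}$. They form a subspace of codimension at most $m^2$. Each such cycle $\sum e$ equals $\sum z_e$, so the intersection form vanishes on this subspace. The form on $H_1(\Gamma;\mathbb F_2)$ therefore has rank at most $2m^2$.

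So $\Gamma$ embeds in a surface of Euler genus at most $2m^2$. By Euler's formula, $K_{3,t}$ has Euler genus at least $(t-2)/2$. Any $t>4m^2+2$ works. ∎

## 6. Proof of Theorem A

We may assume that $X$ is nondegenerate.

**Lemma 6.1.** *There are a Peano continuum $\widehat X$, a continuous surjection $\sigma:\widehat X\to X$ with finite fibres, and a finite set $Z_0\subset X$ with the following properties. The map $\sigma$ is a homeomorphism over $X\setminus Z_0$, and no true cyclic element of $\widehat X$, as a space in its own right, has a local cut point.*

*Proof.* If $X$ has no local cut points, take $\widehat X=X$.

Otherwise $\dim\check H^1(X;\mathbb Q)<\infty$. Suppose a true cyclic element $E$ has a local cut point $x$. Choose a domain $W$ of $E$ with $W\setminus\{x\}=A_0\sqcup B_0$, where both parts are nonempty and open. Both accumulate at $x$. Let $\rho:X\to E$ be the retraction, and put
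$$A=\rho^{-1}(A_0),\qquad B=\rho^{-1}(B_0)\cup\bigl(\rho^{-1}(x)\setminus\{x\}\bigr).$$
These are disjoint open sets whose union is a punctured neighbourhood of $x$ in $X$.

Replace $x$ by two points, one approached through $A$ and the other through $B$. The resulting compactum $X_1$ is locally connected, because $(V\cap A)\cup\{x\}$ and $(V\cap B)\cup\{x\}$ are connected for small domains $V\ni x$. It is connected, because each component of $X\setminus\{x\}$ accumulates at a new point and the connected set $E\setminus\{x\}$ accumulates at both.

The space $X$ is obtained from $X_1$ by identifying two points. The exact cohomology sequence gives $\dim\check H^1(X_1;\mathbb Q)=\dim\check H^1(X;\mathbb Q)-1$. So this process stops after finitely many steps. ∎

Call the true cyclic elements of $\widehat X$ the *pieces*. We identify subsets of $X\setminus Z_0$ with their preimages in $\widehat X$. We show that (1)–(5) are equivalent to:

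**(0)** *For every piece $E$, the set $N(E)$ is countable.*

If $X$ has no local cut points, then $X$ is its only piece, and (0) is the additional condition stated in Theorem A.

### 6.1. Condition (0) implies (1)

Let $K\subset X$ be compact. Let $\pi:X\to X'$ collapse each component of each class of $\sim_K$ to a point, and make no other identifications. By (F3), this is a monotone map onto a Peano continuum. Put $K'=\pi(K)$.

It suffices to prove that $K'$ is a Peano compactum. Lemma 2.2 then shows that the fibres of $\pi|_K$ are exactly the classes of $\sim_K$, and that they refine every Peano decomposition.

Suppose instead that $K'$ has a bad sequence $C_n\to C$ of components of a closed set $F_0\subset K'$.

*Locating a piece.* The continua $\pi^{-1}(C_n)$ are disjoint. After passing to a subsequence, they miss $Z_0$ and converge in $\widehat X$ to a continuum $\Lambda$. It is nondegenerate because $\pi\sigma(\Lambda)=C$. A point separating two points of $\Lambda$ in $\widehat X$ would belong to almost all of these disjoint continua. Hence $\Lambda$ lies in a piece $E$.

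*Choosing a neighbourhood.* The set $Z=Z_0\cup\sigma(N(E))$ is compact and countable, while $C\cap\operatorname{int}_{K'}F_0$ is uncountable. Choose a point $u$ of the latter set outside $\pi(Z)$.

Write $B_s$ and $\overline B_s$ for the open and closed balls of radius $s$ about $u$ in $X'$. Choose $r>0$ such that
$$\overline B_{2r}\cap\pi(Z)=\emptyset,\qquad \overline B_{2r}\cap K'\subset F_0,\qquad C\not\subset\overline B_{2r}.$$
The compact set $M=E\cap\pi^{-1}(\overline B_{2r})$ misses $N(E)$.

Cover $X'\setminus B_r$ by finitely many domains of diameter less than $r/2$, each meeting $X'\setminus B_r$. Their preimages $H_j$ are domains in $X$. Put $F=X\setminus\bigcup_jH_j$. Then
$$\pi^{-1}(B_{r/2})\subset F\subset\pi^{-1}(B_r).$$

Choose $u_n\in C_n$ tending to $u$. For large $n$, let $A_n$ be the component of $K\cap F$ containing $\pi^{-1}(u_n)$. We have $A_n\subset\pi^{-1}(C_n)$, so these components are distinct. By (F2), they meet $\partial F$ for large $n$. Pass to a subsequence with $A_n\to A$. Then $A\subset E$, and $\pi(A)$ contains $u$ and a point outside $B_{r/2}$.

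**Claim.** *Any two distinct points $x,y\in A\cap\pi^{-1}(B_{r/2})$ form a Schönflies pair in $K$.*

Let $U\ni x$ and $V\ni y$ be open in $K$, with disjoint closures. Choose domains $D_1\ni x$ and $D_2\ni y$ in $X$ whose closures are disjoint and lie in $\pi^{-1}(B_{r/2})$. Take them so small that $K\cap\overline{D_1}\subset U$ and $K\cap\overline{D_2}\subset V$. By (F1), for large $n$ some component $Q_n$ of $A_n\setminus(D_1\cup D_2)$ meets both $\overline{D_1}$ and $\overline{D_2}$.

We show that only finitely many $Q_n$ meet $\partial F$. Otherwise infinitely many meet the closure of a single $H_j$, which we call $D_3$. Then $D_3\subset\pi^{-1}(B_{2r})$, and $D_1,D_2,D_3$ have disjoint closures. Fix any $t\ge2$ and number $t$ of these continua as $Q_1,\dots,Q_t$. Each misses all three domains $D_i$ and meets all three closures. We construct a $K_{3,t}$ minor in four steps.

1. Choose disjoint open neighbourhoods $O_n\subset\pi^{-1}(B_{2r})$ of the $Q_n$, and points $q_{ni}\in Q_n\cap\overline{D_i}$. Choose pairwise disjoint domains $W_{ni}\subset O_n$ around the $q_{ni}$, with $W_{ni}\cap D_j=\emptyset$ for $j\ne i$.
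2. Choose finite trees $T_i\subset D_i$ meeting every $W_{ni}$, with $x\in T_1$ and $y\in T_2$.
3. The continuum $Q_n$ lies in one component of $O_n\setminus(T_1\cup T_2\cup T_3)$. In that component choose a finite tree $S_n$ containing $q_{n1},q_{n2},q_{n3}$.
4. In $W_{ni}$ choose an arc $\alpha_{ni}$ from $S_n$ to $T_i$ that meets these trees only at its endpoints.

The union of these trees and arcs is a finite graph with a $K_{3,t}$ minor.

Each $\alpha_{ni}$ lies on an arc of this graph from $x$ to $y$. For $i=1,2$, pass through $T_1,S_n,T_2$. For $i=3$, pass through $T_1,S_n,T_3,S_m,T_2$ with $m\ne n$. Since $x,y\in E$, all the arcs $\alpha_{ni}$ lie in $E$. So do the subtrees of the $T_i$ and $S_n$ spanned by their endpoints. Thus $M$ contains a finite graph with a $K_{3,t}$ minor for every $t$, contrary to Proposition 5.1.

Hence almost all $Q_n$ miss $\partial F$. By (F2), they are components of $K\setminus(D_1\cup D_2)$. By (F1), each contains a component of $K\setminus(U\cup V)$ meeting $\overline U$ and $\overline V$. This proves the claim.

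Finally, let $A'$ be the component of $A\cap\pi^{-1}(\overline B_{r/4})$ through a point above $u$. By (F2), $\pi(A')$ is nondegenerate. By the claim, $A'$ is a connected subset of one class of $\sim_K$, so $\pi$ collapses it. This contradiction proves (1), together with the description of the atoms.

### 6.2. The remaining implications

**(0) implies (3).** Suppose there is an uncountable family of disjoint triods. Discard those meeting $Z_0$ and view the rest in $\widehat X$. Discard also those whose centre has at least three complementary components.

For each remaining centre $p$, two legs can be joined by an arc avoiding $p$. So $p$ lies on a simple closed curve, and hence in a piece $E$. After discarding countably many more triods, $p$ is not a cut point of $\widehat X$ and does not belong to $N(E)$.

Each leg meets $E\setminus\{p\}$. Otherwise some component of $\widehat X\setminus E$ would have boundary $\{p\}$, making $p$ a cut point. Hence each leg has an initial arc in $E$. Each remaining triod therefore contains a triod in a planar open subset of a piece. There are countably many pieces, each second countable, so this contradicts Moore's triod theorem.

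**(3) implies (4).** Fix three points $c_1',c_2',c_3'$ in the second copy of $\mathbf C$. For each $c$ in the first copy, the initial halves of the segments $[c,c_i']$ form a triod in $\mathbf J$. These triods are disjoint.

**(4) implies (0).** If (0) fails, then $\widehat X$ contains $\mathbf J$ by Theorem 4.1. The complement of a finite subset of $\mathbf J$ contains the join of two nonempty clopen subsets of $\mathbf C$, which is another copy of $\mathbf J$. So $X$ contains $\mathbf J$.

**(1) implies (2) and (5).** The first implication is immediate. The second follows from Lemma 2.3 and Example 2.4.

**Each of (2) and (5) implies (4).** If $\mathbf J\subset X$, Proposition 2.5 gives the last assertion of Theorem A. In particular (5) fails. Taking $Y=Y_0$ gives a curve without a core decomposition, so (2) fails.

This completes the proof of Theorem A. ∎

**Remark.** The hypothesis on $X$ cannot simply be dropped. Add all remaining posts to the continuum $Y_0$ of Example 2.4. The result is a Peano continuum that violates (1). It satisfies (3), because each triod either lies in $S$ or contains a subarc of one of countably many edges.

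## 7. Proof of Theorem B

For an open surjection of compacta, every component of the preimage of a continuum maps onto that continuum [14, Theorem 13.14]. Since $f$ has finite fibres, each such preimage has finitely many components.

Let $\pi:K\to Y$ be the map onto the Peano model. Let $\rho:L\to L'$ collapse the components of the fibres of $\pi f$, and write $\pi f=f'\rho$. The map $f'$ has finite fibres, and its preimages of continua have finitely many components.

*The space $L'$ is a Peano compactum.* Suppose $C_n\to C$ is a bad sequence of components of $F\subset L'$, and take $u\in C\cap\operatorname{int}F$. Since $f'(C)$ is nondegenerate, we may assume that all the $f'(C_n)$ lie in one component $M$ of $Y$.

Choose decreasing continuum neighbourhoods $M_j$ of $f'(u)$ in $M$ that shrink to $f'(u)$. The component of $f'^{-1}(M_j)$ through $u$ is a neighbourhood of $u$ in $f'^{-1}(M)$. These components shrink to $u$, so one of them lies in $F$. It meets infinitely many $C_n$, a contradiction.

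*Every Peano map $p:L\to Y_1$ factors through $\rho$.* Following [12], consider the finite sets
$$g(x)=p(f^{-1}(x)),\qquad x\in K.$$
Since $f$ is open, $g$ is continuous in the Hausdorff metric. We show that $g(x)=g(y)$ for every Schönflies pair $(x,y)$.

If not, by symmetry we may choose $a\in g(x)\setminus g(y)$. Take open sets $O\ni a$ and $O'\supset(g(x)\cup g(y))\setminus\{a\}$ with disjoint closures. Choose open neighbourhoods $U\ni x$ and $V\ni y$ with disjoint closures such that
$$pf^{-1}(\overline U)\subset O\cup O',\qquad pf^{-1}(\overline V)\subset O',\qquad \overline U\subset f(p^{-1}O).$$

Let $Q_n$ be distinct components of $K\setminus(U\cup V)$ meeting $\overline U$ and $\overline V$. Some component $\widetilde Q_n$ of $f^{-1}(Q_n)$ meets $p^{-1}O$. It maps onto $Q_n$, so it also meets $p^{-1}O'$.

The $\widetilde Q_n$ are distinct components of $L\setminus f^{-1}(U\cup V)$, and this set contains $L\setminus p^{-1}(O\cup O')$. By (F1) and (F3), infinitely many components of $Y_1\setminus(O\cup O')$ meet both $\overline O$ and $\overline{O'}$. This contradicts Lemma 2.2.

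Thus $g$ is constant on each atom $\delta$ of $K$, and $p(f^{-1}\delta)$ is finite. So $p$ is constant on each component of $f^{-1}\delta$. These components are therefore the atoms of $L$, and each maps onto $\delta$. ∎

## 8. Atomic decompositions of arbitrary compacta

A Peano decomposition is *atomic* if no other Peano decomposition refines it. In [11, Remark 1.3] it is asked whether the common refinement of a chain of Peano decompositions is Peano. It is also asked whether a compactum can have a unique atomic decomposition but no core decomposition. The next result answers both questions. For continua, its first assertion is essentially Capel's theorem on monotone inverse limits [4].

**Proposition 8.1.** *For every compactum $K$, the common refinement of a chain of Peano decompositions is Peano. Every Peano decomposition has an atomic refinement. Consequently, $K$ has a core decomposition if and only if it has exactly one atomic decomposition.*

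*Proof.* The intersection of the equivalence relations in the chain is closed. Its classes are nested intersections of continua, so they are continua. Let $K'$ be the quotient. By compactness, the members of the chain induce Peano maps on $K'$ whose fibres have arbitrarily small diameter, uniformly.

Suppose $C_n\to C$ is a bad sequence of components of $F\subset K'$. Choose $u_n\in C_n$ tending to $u\in C\cap\operatorname{int}F$. Take one of these Peano maps $p$ with fibres so small that $p(C)$ is nondegenerate and $p^{-1}(p(u))\subset\operatorname{int}F$.

Choose a closed neighbourhood $F_1$ of $p(u)$ with $p^{-1}(F_1)\subset F$ and $p(C)\not\subset F_1$. For large $n$, the components of $F_1$ through $p(u_n)$ are distinct by (F3), and they meet $\partial F_1$ by (F2). A subsequence is bad, contradicting Lemma 2.1. Hence $K'$ is a Peano compactum.

Zorn's lemma now gives atomic refinements. If there is only one atomic decomposition, it therefore refines every Peano decomposition. The converse is immediate. ∎
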